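\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\qB}{q_B}

\title{A greedy proof of the sharp gap theorem for $B$-colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A proper edge-coloring is a $B$-coloring if no color is repeated on a $4$-cycle. Hu, Kong, and Wang proved that, for $\Delta\ge3$, a loopless multigraph of maximum degree at most $\Delta$ has a $B$-coloring with $\Delta(\Delta-1)$ colors unless one of its components is $K_{\Delta,\Delta}$. We give a short proof of this theorem: delete a suitable vertex, color the rest by induction, and color the deleted edges greedily. The proof relies on no other result, and it needs no separate treatment of bipartite or subcubic graphs. With one additional recoloring step, it gives the same bound for list $B$-colorings.
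\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{$B$-coloring} of a graph $G$ colors the edges so that no color is repeated at a vertex or on a $4$-cycle. We write $\qB(G)$ for the least number of colors with which this can be done. Gy\'arf\'as and S\'ark\"ozy \cite{GS} introduced the parameter in their work on the $(7,4)$-conjecture.

Say that two distinct edges \emph{conflict} if they share an endpoint or are opposite edges of a $4$-cycle. The $B$-colorings are exactly the edge-colorings in which conflicting edges get different colors. Any two edges of a complete bipartite graph conflict, so $\qB(K_{s,t})=st$. In particular, a graph of maximum degree $\Delta$ may need $\Delta^2$ colors.

Earlier bounds for connected simple graphs other than $K_{\Delta,\Delta}$ come from more restrictive colorings. Lin and Lin \cite{LL} showed that $\Delta^2-1$ colors suffice for a semistrong edge-coloring when $\Delta\ge3$. Baste, Rautenbach, and Sau \cite{BRS} showed that $\Delta^2-\Delta$ colors suffice for a uniquely restricted edge-coloring when the graph is bipartite and $\Delta\ge4$. Colorings of both kinds are $B$-colorings. For planar graphs, $\qB$ is linear in $\Delta$ \cite{GMRS,HKX}. The exact general bound was found by Hu, Kong, and Wang, and our purpose is to give a simpler proof of it.

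\begin{theorem}[Sharp gap theorem {\cite[Theorem~1.3]{HKW}}]\label{thm:main}
For every integer $\Delta\ge3$, each finite loopless multigraph $G$ of maximum degree at most $\Delta$ in which no component is the simple graph $K_{\Delta,\Delta}$ satisfies
\[
  \qB(G)\le\Delta(\Delta-1).
\]
\end{theorem}

Equality holds for $K_{\Delta,\Delta-1}$. Our argument also yields a list version, which to our knowledge is new.

\begin{theorem}\label{thm:list}
Let $\Delta$ and $G$ be as in Theorem~\ref{thm:main}, and assign to each edge $e$ a set $\Lambda(e)$ of $\Delta(\Delta-1)$ colors. Then $G$ has a $B$-coloring in which every edge $e$ gets a color from $\Lambda(e)$.
\end{theorem}

The proof of Theorem~\ref{thm:main} in \cite{HKW} has three branches. The case $\Delta=3$ is quoted from separate work of Xue, Hu, and Kong. Regular bipartite graphs are colored by means of the theorems of K\H{o}nig and Brooks. In a regular nonbipartite graph, a study of the shortest odd cycles of a weighted quotient graph produces a vertex whose edges can be colored last, because each has at least $\Delta-1$ available colors and one has at least $\Delta$.

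Our observation is that this one extra color is not needed. Suppose that no other vertex has the same neighborhood as $u$, and that each edge at $u$ has only $\Delta-1$ available colors. We show in Lemma~\ref{lem:no-twin} that the sets of available colors then cannot all be equal, so greedy coloring still succeeds. This replaces the subcubic theorem, the bipartite argument, and the odd-cycle analysis together.

The other ingredients are not new. Restoring all edges at a vertex together, and choosing that vertex in a small false-twin class, are ideas from \cite{HKW}. Our Lemmas~\ref{lem:few}, \ref{lem:count}, and \ref{lem:twins} are shortened forms of Lemmas~3.1 and~3.3, Lemma~3.8, and Case~1 of Theorem~3.7 there, respectively. Hu, Kong, and Xue \cite{HKX}, working with planar graphs, also sort conflicting edges by their far endpoints and study the union of the sets of available colors at a vertex. Everything we use is proved below.

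All multigraphs are finite and have no loops, and the four vertices of a $4$-cycle are distinct. The degree of $v$ is the number of edges at $v$, and $N(v)$ is the set of vertices adjacent to $v$. Distinct vertices $v,w$ with $N(v)=N(w)$ are \emph{false twins}. A \emph{false-twin class} is a maximal set of vertices with the same neighborhood.

\section{Proof of the sharp gap theorem}\label{sec:proof}

Fix $\Delta\ge3$ and a palette $\Omega$ of $k=\Delta(\Delta-1)$ colors. Call a vertex $u$ of $G$ \emph{removable} if every $B$-coloring of $G-u$ from $\Omega$ extends to a $B$-coloring of $G$ from $\Omega$. We prove Theorem~\ref{thm:main} by finding a removable vertex.

Whether two edges conflict depends only on the subgraph induced by their endpoints. Hence restoring $u$ creates no new conflict between edges of $G-u$, and only conflicts involving an edge at $u$ need attention.

\subsection{Few neighbors and available colors}

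\begin{lemma}\label{lem:few}
In a multigraph of maximum degree at most $\Delta$, every vertex $u$ with $|N(u)|<\Delta$ is removable.
\end{lemma}

\begin{proof}
Every edge at $u$, and every edge that conflicts with one, has an endpoint in $N(u)$. At most $\Delta|N(u)|\le k$ edges have such an endpoint. Thus each edge at $u$ conflicts with at most $k-1$ others, and these edges can be colored greedily.
\end{proof}

This leaves simple $\Delta$-regular graphs. Given such a graph $G$, a vertex $u$, and a $B$-coloring $\varphi$ of $G-u$ from $\Omega$, define, for $w\ne u$ and $x\in N(u)$,
\[
  C_w=\{\varphi(wy): y\in N(u)\cap N(w)\},
  \qquad
  L_x=\Omega\setminus\bigcup_{w\in N(x)\setminus\{u\}}C_w.
\]
An edge of $G-u$ that conflicts with $ux$ is either an edge $wx$ or the edge $wy$ of a $4$-cycle $uxwyu$. In both cases $w\in N(x)\setminus\{u\}$ and the color of the edge lies in $C_w$. So to extend $\varphi$, it suffices to give the $\Delta$ edges $ux$ distinct colors from their respective sets $L_x$.

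\begin{lemma}\label{lem:count}
For every $x\in N(u)$,
\begin{equation}\label{eq:count}
  |L_x|\ge\sum_{w\in N(x)\setminus\{u\}}|N(u)\setminus N(w)|.
\end{equation}
If equality holds, then the sets $C_w$ with $w\in N(x)\setminus\{u\}$ are pairwise disjoint.
\end{lemma}

\begin{proof}
We obtain $L_x$ from $\Delta(\Delta-1)$ colors by removing $\Delta-1$ sets $C_w$, and $|C_w|=\Delta-|N(u)\setminus N(w)|$. The union bound gives \eqref{eq:count}, and it is strict if two of these sets meet.
\end{proof}

\subsection{A removable vertex in a regular graph}

\begin{lemma}\label{lem:no-twin}
In a simple $\Delta$-regular graph $G$, every vertex $u$ without a false twin is removable.
\end{lemma}

\begin{proof}
Fix a $B$-coloring $\varphi$ of $G-u$ from $\Omega$. Since $G$ is regular and $u$ has no false twin, each term in \eqref{eq:count} is at least $1$. Hence $|L_x|\ge\Delta-1$ for all $x\in N(u)$. If some $L_x$ has at least $\Delta$ colors, we color the edges at $u$ greedily, leaving $ux$ for last.

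Assume therefore that $|L_x|=\Delta-1$ for all $x\in N(u)$. Then \eqref{eq:count} is always an equality, and all its terms equal $1$. Let $W$ be the set of vertices other than $u$ with a neighbor in $N(u)$; we do not require $W$ to be disjoint from $N(u)$. We have shown that
\begin{equation}\label{eq:miss}
  |N(u)\setminus N(w)|=1\quad\text{for every }w\in W.
\end{equation}
Since $|N(u)|\ge3$, any two vertices of $W$ have a common neighbor in $N(u)$. Applying the equality case of Lemma~\ref{lem:count} at that neighbor gives
\begin{equation}\label{eq:disjoint}
  C_w\cap C_{w'}=\varnothing\quad\text{for all distinct }w,w'\in W.
\end{equation}

Choose $w\in W$, $x\in N(u)\cap N(w)$, and $y\in N(u)\setminus N(w)$. The color $\alpha=\varphi(wx)$ lies in $C_w$ and in no other set $C_{w'}$, so $\alpha\in L_y\setminus L_x$. Give $uy$ the color $\alpha$, and color the other edges at $u$ greedily, leaving $ux$ for last. This succeeds because, when an edge $uz$ is reached, at most $\Delta-2$ colors of $L_z$ have been used at $u$.
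\end{proof}

\begin{lemma}\label{lem:twins}
Let $G$ be a nonempty simple $\Delta$-regular graph with no copy of $K_{\Delta,\Delta}$. If every vertex has a false twin, then some vertex is removable.
\end{lemma}

\begin{proof}
Every neighborhood is a union of false-twin classes. It is not a single class, since $\Delta$ vertices with the same neighborhood would give a copy of $K_{\Delta,\Delta}$. Hence some class $U$ has at most $\Delta/2$ vertices. Take $u\in U$ and any $B$-coloring of $G-u$ from $\Omega$.

For $w\notin U$, the set $N(u)\setminus N(w)$ is a nonempty union of classes, so it has at least two vertices. Each $x\in N(u)$ has at least $\Delta/2$ neighbors outside $U$. Thus \eqref{eq:count} gives $|L_x|\ge\Delta$, and the edges at $u$ can be colored greedily.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the degree bound, a copy of $K_{\Delta,\Delta}$ in $G$ would be a whole component. So $G$ contains no such copy, and every subgraph of $G$ satisfies the hypotheses. By induction on the number of vertices, starting from the empty graph, it suffices to find a removable vertex. If some vertex has fewer than $\Delta$ distinct neighbors, use Lemma~\ref{lem:few}. Otherwise $G$ is simple and $\Delta$-regular, and Lemma~\ref{lem:no-twin} or Lemma~\ref{lem:twins} applies.
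\end{proof}

\section{Extension to list colorings}\label{sec:list}

Only the last paragraph of the proof of Lemma~\ref{lem:no-twin} uses the fact that all edges share a palette. For arbitrary lists, we may first have to recolor one edge.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Follow the same induction, with $\Lambda(ux)$ in place of $\Omega$ in the definition of $L_x$. The only case left is the one in Lemma~\ref{lem:no-twin} where every $L_x$ has size $\Delta-1$ and \eqref{eq:miss} and \eqref{eq:disjoint} hold. Equality in \eqref{eq:count} now also forces $C_w\subseteq\Lambda(ux)$ for $w\in N(x)\setminus\{u\}$. If two of the sets $L_x$ differ, we finish greedily as before. Suppose that they are all equal.

By \eqref{eq:miss}, we can choose $x$ so that $N(u)\setminus N(w_0)=\{x\}$ for some $w_0\in W$. A false twin of $x$ would belong to the same set, so $x$ has none. Choose $w\in N(x)\setminus\{u\}$ and $y\in N(u)\setminus N(w)$, and put $\alpha=\varphi(wx)$. Then $\alpha\in\Lambda(ux)$ and $\alpha\notin L_x=L_y$.

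An edge that conflicts with $wx$ is either incident with $x$ or joins a vertex of $N(w)\setminus\{x\}$ to $N(x)$. Since $x$ has no false twin, there are at most $(\Delta-1)+(\Delta-1)^2=k$ such edges. They include the $\Delta-1\ge2$ uncolored edges $uz$ with $z\in N(u)\cap N(w)$. We can therefore give $wx$ a color of $\Lambda(wx)\setminus\{\alpha\}$ and still have a $B$-coloring of $G-u$.

This removes $\alpha$ from $C_w$. By \eqref{eq:disjoint}, the other sets $C_{w'}$ did not contain $\alpha$, so they are unchanged. For the new coloring we thus have $\alpha\in L_x\setminus L_y$, and all sets $L_z$ still have at least $\Delta-1$ colors by \eqref{eq:count}. Give $ux$ the color $\alpha$ and finish greedily, leaving $uy$ for last.
\end{proof}

\section{Concluding remarks and an open problem}\label{sec:conclusion}

The proof of Theorem~\ref{thm:main} uses $\Delta\ge3$ only to pass from \eqref{eq:miss} to \eqref{eq:disjoint}. The assumption is necessary, since an odd cycle needs three colors. The equality case in Lemma~\ref{lem:no-twin} cannot be avoided by a better choice of $u$. In $K_{\Delta+1,\Delta+1}$ minus a perfect matching, every edge conflicts with exactly $\Delta(\Delta-1)$ others, so counting conflicts alone does not guarantee a color for the last edge.

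Hu, Kong, and Wang \cite[Problem~4.2]{HKW} ask which connected multigraphs attain the bound in Theorem~\ref{thm:main}. Our argument does not answer this, and Theorem~\ref{thm:list} suggests a related question.

\begin{problem}
Let $\Delta$ and $G$ be as in Theorem~\ref{thm:main}, with $\qB(G)<\Delta(\Delta-1)$. Does $G$ have a $B$-coloring from every assignment of lists of size $\Delta(\Delta-1)-1$?
\end{problem}

\end{document}
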